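# Self-Similar Limit of Relative Dispersion in a Persistent Random Flow with Bolgiano–Obukhov Scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative dispersion is investigated analytically in an incompressible Gaussian flow whose eddies live for a time proportional to their turnover time. The Kubo number is arbitrary, and the velocity has any scaling exponent in $(1/2,1)$, which includes the Bolgiano–Obukhov value $3/5$. The separation is proved to converge to a unique self-similar process as the initial separation and the dissipation scale tend to zero. In the Bolgiano–Obukhov case, $\langle r^2(t)\rangle/t^5$ therefore has a finite positive limit that depends on neither of them. For threshold ratios near one, the exit-time PDF splits into a ballistic peak and a tail formed by excursions, and the two obey an exact sum rule. The head of the separation PDF has Richardson's exponent at any persistence.

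## I. Introduction

Richardson's picture of relative dispersion [1] asserts more than a growth exponent. In the inertial range a particle pair should forget both its initial separation and the details of the dissipation range. Its statistics should then become self-similar, with universal constants.

Because eddies live for a finite time, separating motions are persistent rather than diffusive [2,3]. Ogasawara and Toh [4] studied this effect by simulating two-dimensional free convection. Their exit-time statistics support $\langle r^2\rangle\propto t^5$. The exit-time PDF is self-similar and consists of a peak, Region-I, and an exponential tail, Region-II. They interpreted these findings with a telegraph equation containing a drift term [5]. Such models postulate the dynamics of the separation instead of deriving it from a velocity field.

A self-similar law can be derived when the velocity is white in time [6], or becomes so in a limit [7]. With time correlations, bounds on the growth have recently been obtained. Hess-Childs and Rowan [8] proved two-sided Richardson bounds for a specially constructed deterministic flow. Fefferman and Mayboroda [9] proved such bounds for a random flow with sweeping, at small Kubo number. Luongo and Pappalettera [10] treated Eulerian Ornstein–Uhlenbeck flows on the torus, under conditions on the decorrelation rates. They obtained a lower bound on separation and a unique zero-diffusivity limit; see also [11]. To our knowledge, it has not been shown for a flow of finite persistence that the rescaled separation converges, or that the Richardson constant exists.

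In the present paper we prove both statements for the quasi-Lagrangian Gaussian ensemble of Chaves *et al.* [12], a relative of the synthetic flow of Ref. [13]. The Kubo number is scale-independent and arbitrary, so no white-noise approximation is available. We then derive the self-similarity and the two-region structure observed in Ref. [4]. The flow is synthetic and does not solve the Boussinesq equations. Unlike Refs. [8,9], our argument does not reach the Kolmogorov exponent.

Section II defines the flow and Sec. III develops the method. The results are stated and proved in Sec. IV, and Sec. V contains concluding remarks. An estimate for uniformly distributed pairs is derived in the Appendix.

## II. Velocity ensemble and Palm's equation

Let $d\ge2$, $0<s<1/2$, $h=1-s$ and $a,\gamma>0$. The velocity relative to one particle of the pair is

$$
w(x,t)=a\int_{-\infty}^t\!\int (e^{ik\cdot x}-1)\,e^{-\gamma_k(t-t')}\,\frac{(2\gamma_k)^{1/2}}{|k|^{d/2+h}}\,\mathsf P(k)\,W(dk,dt'). \tag{1}
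$$

Here $\gamma_k=\gamma|k|^s$, $\mathsf P(k)$ is the projection orthogonal to $k$, and $W$ is Hermitian vector white noise. The Kubo number is $a/\gamma$. For $s=2/5$ the energy spectrum is the Bolgiano–Obukhov spectrum $k^{-11/5}$.

The field is divergence-free, and $t\mapsto w(\cdot,t)$ is a stationary Markov process. Its law is invariant under the scaling $w\to\ell^{-h}w(\ell x,\ell^st)$ and under the time reversal $w\to-w(x,-t)$.

A dissipation range is introduced by a smooth probability density $j$ supported in $B_{1/32}$, where $B_R=\{|x|<R\}$. With $j_\eta=\eta^{-d}j(\cdot/\eta)$, the separation vector obeys

$$
\dot r=w_\eta(r,t),\qquad w_\eta(x,t)=(j_\eta*w)(x,t)-(j_\eta*w)(0,t). \tag{2}
$$

We assume $\eta\le|r(0)|\le\bar r$ for some number $\bar r$. The initial value may be random and may depend on the past of the field. The constants $C,c>0$ below never depend on $\eta$ or on the initial value.

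Fix $\theta\in(1/2,h)$. On bounded sets, $\langle|w(x,t)-w(y,t')|^2\rangle\le C(|x-y|^{2h}+|t-t'|)$. Let $\mathcal E(H,\Lambda,T)$ be the event that $|w(x,t)-w(y,t)|\le H|x-y|^\theta$ for all $x,y\in B_\Lambda$ and $0\le t\le T$. The Kolmogorov and Fernique theorems [14] give

$$
\mathbb P\big(\mathcal E(H,\Lambda,T)^c\big)\le C_\Lambda(1+T)e^{-c_\Lambda H^2}. \tag{3}
$$

On this event, at distance at least $\eta/32$ from the boundary of $B_\Lambda$, the field $w_\eta$ has the same Hölder constant and $|w_\eta-w|\le2H\eta^\theta$.

The first-passage time and the exit-time are

$$
T_F(R)=\inf\{t\ge0:|r(t)|\ge R\},\qquad T_E(R;\rho)=T_F(\rho R)-T_F(R).
$$

Passing from $R/2$ to $R$ within a time $t$ requires a speed of at least $R/2t$. Hence Eq. (3) and scaling give

$$
\mathbb P(T_F(R)\le t)\le Ce^{-cR^{2s}/t^2}\qquad(R\ge2\bar r). \tag{4}
$$

In particular, trajectories exist for all times.

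In Ref. [4], slowly separating pairs are described by Palm's equation, which is Richardson's equation with a drift of strength $\tilde\sigma$. Its similarity solution satisfies $\mathbb P(|r|\le\delta)\propto\delta^{d-\tilde\sigma}$ for small $\delta$. The slope of the exit-time tail in the simulation gave $\tilde\sigma\approx0.43$.

## III. Method

### A. Steering of a pair

We modify the flow so as to steer one trajectory onto another, and pay for the modification with a change of measure. This follows the coupling by change of measure of Ref. [15] and the control-and-reimburse strategy of Ref. [16]. Our control is a small eddy attached to the reference particle.

Let $\chi$ be smooth, equal to $1$ on $B_{1/4}$ and to $0$ outside $B_{1/2}$. For $e\in\mathbb R^d$, the field

$$
\Phi_i[e](x)=-\frac1{d-1}\sum_l\partial_l\{\chi(x)(e_ix_l-e_lx_i)\}
$$

is divergence-free and equals $-e$ on $B_{1/4}$.

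A *control* is an adapted, absolutely continuous $u(t)\in\mathbb R^d$ that vanishes for $t\le0$ and after some fixed time. Its *cost* $\int(|u|^2+|\dot u|^2)dt$ must be bounded by a deterministic number $K$. For $b>0$ put

$$
w^u(x,t)=w(x,t)+\Phi[u(t)](x/b)+u(t).
$$

If $\eta\le8b$, then $w^u_\eta=w_\eta+u$ for $|x|\ge b$.

Let $\hat\varphi$ be the Fourier amplitude of $\Phi[u(t)](x/b)$. The field $w^u$ is obtained from Eq. (1) by adding to $W$ the drift $a^{-1}(2\gamma_k)^{-1/2}|k|^{d/2+h}(\partial_t+\gamma_k)\hat\varphi$. The squared $L^2$ norm of this drift is at most $C_bK$.

By Girsanov's theorem [14], there is a density $Z$ such that, under $\mathbb Q=Z\mathbb P$, the field $w^u$ has the law of $w$, jointly with the data available before the control starts. Moreover, $Z=1$ where $u\equiv0$, and

$$
\langle Z^p\rangle\le e^{C_b|p(p-1)|K}\qquad(p\in\mathbb R). \tag{5}
$$

**Lemma 1.** *Let $X$ be a trajectory of a filtered $w$, and $Y$ a trajectory of a filtered $w^u$. Let $b\le1/2$ and $H,\Lambda\ge1$, and let both cutoffs be at most $8b$. The following controls can be started at any stopping time. Their cost bounds always hold. They succeed if, while they act, $w$ has Hölder constant at most $H$ on $B_{3\Lambda}$ and, in (a) and (b), $2b\le|X|\le2\Lambda$.*

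*(a) If the filters and cutoffs coincide and initially $|Y-X|\le D\le b/2$, then $Y$ merges with $X$ within a time $CD^{1-\theta}/H$, at cost $CH^3D^{3\theta-1}$. Afterwards $w^u=w$ and $Y=X$.*

*(b) If both cutoffs are at most $D\le b/2$ and initially $Y=X$, then $|Y-X|\le2D$ is maintained for a time $T$, at cost $C(1+T)H^4D^{4\theta-2}$.*

*(c) If the filters and cutoffs coincide and both trajectories start in $8b\le|x|\le\Lambda$, then they merge within unit time, at a cost bounded in terms of $b,\Lambda,H$.*

*Proof.* Let $\beta\ge0$ be a smooth bump on $(0,1)$ with integral one. Suppose $|Y-X|\le D$ at time $t_0$. One step of the control is

$$
u(t)=\frac{X(t_0)-Y(t_0)}{\tau}\,\beta\Big(\frac{t-t_0}\tau\Big),\qquad\tau=\frac{D^{1-\theta}}{12H}.
$$

As long as $|Y-X|\le2D$, the velocities of $Y$ and $X$ differ, apart from $u$, by at most $H(2D)^\theta+4HD^\theta\le6HD^\theta$. This contributes at most $D/2$ to the gap during the step. The gap thus stays below $3D/2$ and ends at most $D/2$. The step costs $CD^2\tau^{-3}=CH^3D^{3\theta-1}$.

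Whenever the gap exceeds its prescribed bound at the start of a step, we switch the control off for good. The cost bounds then hold on every realization.

For (a), use the bounds $D,D/2,D/4,\dots$. The durations and costs are summable, and $u\to0$. For (b), repeat the step with fixed $D$, at most $1+T/\tau$ times.

For (c), join the two starting points by a smooth path $\pi:[0,1]\to\{8b\le|x|\le\Lambda\}$, constant near its ends, with derivatives bounded in terms of $\Lambda$. Apply $u=\tau^{-1}\pi'((t-t_0)/\tau)$. For small $\tau$, the trajectory $Y$ follows $\pi$ and $X$ stays near its starting point, both within $D/2$. Then apply (a), with $D$ so small that $X$ remains in the required annulus. ∎

### B. Comparison with uniformly distributed pairs

Let $m$ be the product of Lebesgue measure for a starting point $y$ and the law of the field $(w(\cdot,t))_{t\ge0}$. Write $Y$ for the trajectory from $y$. By incompressibility and stationarity, $m$ is invariant under the time shift of $(Y,w)$.

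Two estimates hold under $m$. The first is proved in the Appendix:

$$
m\{|Y|<2\text{ throughout }[0,t]\}\le Ce^{-ct}\qquad(\eta\le2). \tag{6}
$$

The second is

$$
m\{|Y|\le\delta\text{ at some time in }[0,T]\}\le C(\delta^d+T\delta^{d-s}). \tag{7}
$$

To obtain it, take $\psi\ge0$ equal to $1$ on $B_\delta$ and supported in $B_{2\delta}$, with $|\nabla\psi|\le C/\delta$. The indicator of the event is at most $\psi(y)+\int_0^T|w_\eta\cdot\nabla\psi|(Y,t)\,dt$. Integrate this, using the invariance of $m$ and $\langle|w_\eta(x)|\rangle\le C|x|^h$.

For a set $A$ of pairs (position, future field), let $A_T$ be the event $(r(T),w(\cdot,T+\cdot))\in A$.

**Lemma 2.** *Let $\eta\le2$, and let $\sigma$ be the first time at which $1\le|r|\le2$. For $T\ge1$ and $0<q<1$,*

$$
\mathbb P(\sigma\le T-1,\ A_T)\le C_qT\,m(A)^q .
$$

*Proof.* We may assume $0<m(A)<1/2$; null sets follow by enlarging $A$. Take $H\ge1$, $b=1/4$, $\Lambda=2$ and $D=c_0H^{-3/(3\theta-1)}$ with $c_0$ small.

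On $\{\sigma\le T-1\}$, start $Y$ at time $\sigma$ from $r(\sigma)+z$, where $z$ is independent and uniform in $B_D$. Steer it onto $r$ by Lemma 1(a). The cost is bounded independently of $H$. On $\mathcal E(H,6,T)$ the pair $r$ moves by at most $CD^{1-\theta}\le1/2$ during the steering, so merging is complete by time $T$.

Under $\mathbb Q$, the field $w^u$ has the usual law and is independent of $z$. It also determines $\sigma$ and $r(\sigma)$, together with $r(0)$. Given $w^u$ and $r(0)$, the point $Y(T)$ is the image of a uniform point of a ball under a volume-preserving map. Its density is therefore at most $|B_D|^{-1}$, and

$$
\mathbb Q\big(\sigma\le T-1,\ (Y(T),w^u(\cdot,T+\cdot))\in A\big)\le m(A)/|B_D| .
$$

Hölder's inequality with Eqs. (3) and (5) now gives, for any $q<q'<1$,

$$
\mathbb P(\sigma\le T-1,\ A_T)\le CTe^{-cH^2}+C_{q'}\big(m(A)/|B_D|\big)^{q'} .
$$

Choose $H^2=C\ln(1/m(A))$. Then $|B_D|^{-1}$ is a power of this logarithm, and it is absorbed by lowering $q'$ to $q$. ∎

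### C. Escape from small scales

**Lemma 3.** *For all $R,t>0$, all sets $A$ and $0<q<1$,*

$$
\mathbb P(T_F(R)>t)\le Ce^{-ct/R^s}, \tag{8}
$$

$$
\mathbb P(A_1)\le C_q\,m(A)^q+Ce^{-c/\bar r^{\,s}}. \tag{9}
$$

*Proof.* Put $R_n=2^{-n}R$ and $t_n=2^{-ns/2}t$. We have $T_F(R_n)=0$ once $R_n\le\eta$. Thus, if $T_F(R)>t$, there is an $n$ with $R_n>\eta$ such that $T_F(R_{n+1})\le t_{n+1}$ and $T_F(R_n)>t_n$.

Rescale $R_{n+1}$ to one, so that the cutoff is at most $2$. In these units apply Lemma 2 with $T=t_{n+1}+1$, taking for $A$ the event of remaining in $B_2$ until $t_n$. By Eq. (6), the probability for this $n$ is at most $C\exp(-c\,2^{ns/2}t/R^s)$ in the original units. Summing over $n$ proves Eq. (8) for $t\ge R^s$, and the other case is trivial.

For Eq. (9) we may assume that $\bar r$ and $m(A)$ are small. Let $\ell\ge\bar r$ with $\ell^s\le1/2$. Equation (8) and Lemma 2 at scale $\ell$ give

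$$
\mathbb P(A_1)\le Ce^{-c/\ell^s}+C_{q'}\ell^{-s}\big(m(A)/\ell^d\big)^{q'}.
$$

Take $\ell^{-s}=\min\{\bar r^{-s},\,C\ln(1/m(A))\}$ and $q'>q$. ∎

Equations (4), (7) and (9) imply the following *confinement property*. Given $0<t_1\le T$ and $\varepsilon>0$, there is a closed annulus, not containing the origin, in which $r$ stays throughout $[t_1,T]$ with probability at least $1-\varepsilon$, for all sufficiently small $\bar r$.

## IV. Results and discussion

### A. Fixed-time statistics

**Theorem 1.** *As $\bar r\to0$, the separation $r$ converges in law in $C^1([0,T])$, for every $T$, to a process $r_*$ with $r_*(0)=0$. The law of $r_*$ depends only on $d,s,a,\gamma$, and the processes $r_*(\lambda t)$ and $\lambda^{1/s}r_*(t)$ have the same law. For fixed $\eta$, $j$ and bounded $r(0)$, and every $p>0$,*

$$
\lim_{t\to\infty}\frac{\langle|r(t)|^p\rangle}{t^{p/s}}=g_p\equiv\langle|r_*(1)|^p\rangle\in(0,\infty). \tag{10}
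$$

*Moreover, for all small $\delta$,*

$$
c\,\delta^d\le\mathbb P(|r_*(1)|\le\delta)\le C\delta^d. \tag{11}
$$

For $s=2/5$, Eq. (10) is the law $\langle|r|^2\rangle\sim g_2t^5$. The proof has three parts.

#### 1. Loss of memory of the initial separation

Let $r,r'$ have the same filter and cutoff but different initial values. Let $\Delta(t)\in[0,1]$ be the total variation distance between the laws of $(r(t),w(\cdot,t))$ and $(r'(t),w(\cdot,t))$. By the Markov property, $\Delta$ is nonincreasing and bounds the distance between the laws of the paths after time $t$.

We claim that for each $\varepsilon>0$ there are $M<\infty$ and $\kappa\in(0,1)$ such that

$$
\Delta(2t)\le\Delta(t)-\kappa\,[\Delta(t)-4\varepsilon]\qquad(t\ge M\bar r^{\,s}). \tag{12}
$$

By scaling, take $t=1$. The two laws have the same field marginal. Coupling them maximally given the field, we obtain positions $x,x'$ with $\mathbb P(x\ne x')=\Delta(1)$. We continue the field with independent noise.

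By confinement, the event $G$ that $x\neq x'$ and both lie in a fixed annulus has probability at least $\Delta(1)-2\varepsilon$. On $G$, steer the second trajectory onto the first during $[1,2]$ by Lemma 1(c). Off $G$, put $u=0$.

Choose $H$ so that the Hölder bound fails with probability at most $\varepsilon$. Then choose $\kappa$ so that $\mathbb P(Z<\kappa)\le\kappa\langle Z^{-1}\rangle\le\varepsilon$.

Let $S$ be the event that the two states agree at time 2. The first law at time 2 is realized under $\mathbb P$, and the second under $Z\mathbb P$. Both therefore dominate the image of the measure $\min(1,Z)1_S\,\mathbb P$. Since $Z=1$ on $\{x=x'\}$, this measure has mass at least $1-\Delta(1)+\kappa[\Delta(1)-4\varepsilon]$. This proves Eq. (12).

Iterating Eq. (12), we find that $\Delta(t)\to0$ as $t/\bar r^{\,s}\to\infty$, uniformly in $\eta$ and the initial values.

#### 2. Independence of the dissipation range

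Now let $r,r'$ have cutoffs $\eta,\eta'$, possibly different filters, and small $\bar r$. Fix $T$ and $\varepsilon$. By Eq. (4), there is a $t_0>0$ such that each path stays in $B_\varepsilon$ until $t_0$ with probability at least $1-\varepsilon$.

For $t_1<t_0$, let $\tilde r$ be the trajectory of the second filtered field released at time $t_1$ from $r(t_1)$. By confinement and scaling, both $|r(t_1)|$ and $|r'(t_1)|$ lie in $[\eta',\Lambda t_1^{1/s}]$ with probability at least $1-2\varepsilon$, where $\Lambda$ depends only on $\varepsilon$. Apply part 1 with release time $t_1$, modifying the starting points on the exceptional event. For $t_1$ small enough, the laws of $\tilde r$ and $r'$ after $t_0$ are within $C\varepsilon$ in total variation. Fix such a $t_1$.

Next, let $Y$ be released like $\tilde r$, but make it track $r$ on $[t_1,T]$ by Lemma 1(b), with $D=\max(\eta,\eta')$. By confinement and Eq. (3), we can fix $b,\Lambda,H$ so that $|Y-r|\le2D$ with probability at least $1-2\varepsilon$.

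The cost is $O(D^{4\theta-2})$, which tends to zero because $\theta>1/2$. Hence $\langle|Z-1|\rangle\to0$ by Eq. (5). Under $Z\mathbb P$, the path $Y$ has exactly the law of $\tilde r$.

Thus, for small $\bar r$, the laws of $r$ and $r'$ on $C([0,T])$ are within $C\varepsilon$ in the Prokhorov metric. This metric is complete, so the laws converge to a single limit. Equations (2)–(4) give tightness in $C^1([0,T])$, so convergence holds there too.

Rescaling only changes $\eta$ and $r(0)$, and so it preserves the limit. This proves self-similarity. The limit $t\to\infty$ at fixed $\eta$ is the same limit after rescaling, and Eq. (4) gives uniform integrability of all positive powers. By Eq. (9), $r_*(1)$ has an absolutely continuous law, so $g_p>0$. This proves Eq. (10).

#### 3. Head of the separation PDF

Let $S=\{\delta/2\le|x|\le\delta\}$ and $\eta\le\delta/2$. Since the limit is universal, we may choose $r(0)$ conveniently.

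*Upper bound.* Take $r(0)$ independent of the field and uniform in $\bar r/2\le|x|\le\bar r$. Then $(r(1),w(\cdot,1))$ has a density $f\le C\bar r^{-d}$ with respect to $m$.

Let $p_k$ be the probability of $A=\{f>k\}$, so that $m(A)\le p_k/k$. Equation (9) with $q=2/3$ gives $p_k\le Ck^{-2}+Ce^{-c/\bar r^{\,s}}$. Hence

$$
\int f^2dm=\int_0^{C\bar r^{-d}}p_k\,dk\le C .
$$

By time reversal, the same bound holds for the density $g$ at time 1 of pairs run backward from the uniform distribution on $S$ at time 2. The Markov property and the invariance of $m$ give

$$
\mathbb P(r(2)\in S)=|S|\int fg\,dm\le C|S| .
$$

Pass to the limit and sum over dyadic shells.

*Lower bound.* Take $r(0)$ deterministic. Let $\mu$ be the law under which a trajectory $Y$ is uniform on $S$ at time 3, independently of the field.

Apply confinement forward to $r$ and backward to $Y$. We obtain an annulus $\mathcal A$ and a number $H$, independent of small $\delta$ and $\bar r$, such that the event

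$$
G=\{r(1)\in\mathcal A,\ Y(1)\in\mathcal A\}\cap\mathcal E(H,3\Lambda,2)
$$

has $\mu(G)\ge3/4$. Here $\Lambda$ is the outer radius of $\mathcal A$.

For each $y\in\mathcal A$, steer $r$ during $[1,2]$ onto the trajectory with $Y(1)=y$, using Lemma 1(c) whenever $r(1)\in\mathcal A$. Call the resulting density $Z_y$.

By Eq. (5), the event $\{Y(1)\in\mathcal A,\ Z_{Y(1)}<\kappa\}$ has $m$-measure at most $C\kappa$. It is determined by $Y(2)$ and the field before time 2. Equation (9), applied backward from time 3, therefore bounds its $\mu$-probability by $C\kappa^{1/2}+Ce^{-c/\delta^s}$. This is at most $1/4$ for a fixed small $\kappa$ and all small $\delta$. Consequently,

$$
|\mathcal A|\;\mathbb P\big(r(1)\in\mathcal A,\ r(3)\in S\big)\ge\int_{\mathcal A}\big\langle Z_y1_G1_{\{Y(3)\in S\}}\big\rangle dy\ge\tfrac12\kappa|S| . \tag{13}
$$

Both sets are closed, so this bound passes to the limit. By self-similarity, Eq. (11) follows. ∎

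Equation (11) is compatible with Palm's similarity solution only if $\tilde\sigma=0$. In this flow, however large the Kubo number, persistence produces no drift in the head of the PDF.

### B. Exit-time statistics

From now on $T_F$ and $T_E$ refer to $r_*$. Let $V(R)$ be the radial velocity at time $T_F(R)$, and put $V=V(1)$. The jump $J(R)=T_F(R+)-T_F(R)$ is the duration of an excursion of the pair below its previous maximum separation $R$. Define a measure $\Pi$ on $(0,\infty)$ by

$$
\Pi(y,\infty)=\big\langle\#\{1\le R<e:\ J(R)>yR^s\}\big\rangle .
$$

**Theorem 2.**

*(i) The law of $T_E(R;\rho)/R^s$ is independent of $R$, and*

$$
\langle T_E(R;\rho)\rangle=C_E(\rho^s-1)R^s,\qquad 0<C_E=\langle T_F(1)\rangle<\infty .
$$

*For the filtered flow, the law and all positive moments of $T_E(R;\rho)/R^s$ converge to these values as $R/\bar r\to\infty$.*

*(ii) Almost surely $V>0$, and $T_E(1;\rho)/\langle T_E(1;\rho)\rangle\to1/(sC_EV)$ as $\rho\downarrow1$.*

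*(iii) The measure $\Pi$ is not zero. If $y>0$ is not an atom of $\Pi$, then*

$$
\lim_{\rho\downarrow1}\frac{\mathbb P(T_E(1;\rho)>y)}{\ln\rho}=\Pi(y,\infty).
$$

*For $1<\rho\le2$ and $y>0$, the ratio on the left is at most $Ce^{-cy}/y$.*

*(iv) The two regions obey the sum rule*

$$
sC_E=\langle1/V\rangle+\int_0^\infty y\,\Pi(dy). \tag{14}
$$

#### 1. Mean exit-time

The process $R\mapsto T_F(R)$ is increasing and self-similar with exponent $s$. It has countably many jumps, so by scale invariance it is almost surely continuous at any given $R$. At such paths the first-passage time is a continuous functional of the path. Theorem 1 and the exponential bound (8) therefore give convergence of the laws and moments. Since $r_*(0)=0$, we have $T_F(1)>0$. This proves (i).

#### 2. Region-I

The function $|r_*(t)|$ is $C^1$ wherever it is positive. By Sard's lemma, $V(R)\ne0$ for almost every $R$. Scale invariance then gives $V\neq0$ almost surely, and $V\ge0$ at a first passage.

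Near $R=1$, the function $T_F$ is thus the local inverse of $|r_*|$, and $T_F'(1)=1/V$. Together with (i), this proves (ii).

The peak therefore has a limiting shape independent of $\rho$, as observed in Ref. [4]. That shape is fixed by the velocity at first passage. A diffusion model has no such peak, because it typically crosses the shell in a time of order $(\rho-1)^2$.

#### 3. Region-II

By scale invariance, $\mathbb P(T_E(1;\rho)>y)=\langle I_\rho\rangle$, where

$$
I_\rho=\int_1^e1\{T_F(\rho R)-T_F(R)>yR^s\}\frac{dR}R .
$$

Almost surely there is no jump at $1$ or $e$, and none of size exactly $yR^s$. Finitely many jumps in $[1,e]$ exceed $yR^s$.

For $\rho$ close to one, the indicator equals one exactly when $[R,\rho R)$ contains one of these jumps. Indeed, if windows of shrinking length carry increments above $yR^s$, they must eventually contain a jump at their accumulation point. Hence $I_\rho/\ln\rho$ converges to the number of these jumps.

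For $\rho\le2$, bounding the indicator by the increment divided by $y$ gives

$$
\frac{I_\rho}{\ln\rho}\le\frac{T_F(2e)}y\,1\{T_F(2e)>y\}.
$$

Dominated convergence and Eq. (8) yield the limit and the bound in (iii).

By Eq. (13), $|r_*(3)|<|r_*(1)|$ with positive probability. Thus $T_F$ has jumps with positive probability, and $\Pi\neq0$.

#### 4. Sum rule

We first show that the radial velocity at a fixed time is almost surely nonzero. For $|y|\ge\eta$, the radial component of $w_\eta(y,0)$ is Gaussian with variance at least $c|y|^{2h}$. The set on which $|y|<\Lambda$ and this component is smaller than $\varepsilon$ in modulus therefore has $m$-measure at most $C\eta^d+C_\Lambda\varepsilon$. Equation (9) and the $C^1$ convergence prove the assertion. By Fubini's theorem, the radial velocity vanishes only on a null set of times.

The running maximum of $|r_*|$ is locally Lipschitz. At almost every time at which it is attained, its derivative equals the radial velocity and is thus positive. The remaining times form the excursions. Changing variables from time to separation gives

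$$
T_F(e)-T_F(1)=\int_1^e\frac{dR}{V(R)}+\sum_{1\le R<e}J(R).
$$

Now $V(R)$ has the law of $R^{1-s}V$, and the pairs $(R,J(R)/R^s)$ have intensity $(dR/R)\,\Pi(dy)$. Taking averages and dividing by $(e^s-1)/s$ proves Eq. (14). ∎

As $\rho\downarrow1$, Region-I carries all the probability, but only the fraction $\langle1/V\rangle/(sC_E)<1$ of the mean exit-time. Region-II carries the rest of the mean. This is consistent with the peak of Ref. [4] lying well below the mean.

## V. Concluding remarks

We have proved that relative dispersion has a universal self-similar limit in an incompressible flow of arbitrary finite persistence. For Bolgiano–Obukhov scaling, this establishes the $t^5$ law with a well-defined constant and the self-similarity of the exit-time PDF. The empirical division of that PDF into two regions becomes an exact decomposition into ballistic crossings and excursions.

The decomposition (ii)–(iv) is not special to Gaussian flows. Apart from the exponential bound, its proof used only self-similarity, $C^1$ paths that are not always monotone, a finite mean first-passage time, and a radial velocity that is nonzero at fixed times. It applies to free convection if its inertial-range limit has these properties, which we have not proved.

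Several questions remain. We have not determined $g_p$, $C_E$, the rate of convergence, or the exact slope of the exit-time tail. The condition $h>1/2$ is used to make the tracking cost in Lemma 1(b) vanish, and merging requires $h>1/3$. The Kolmogorov case thus needs a further idea, perhaps the gain of regularity by sweeping found in Ref. [17].

## Appendix: Escape of uniformly distributed pairs

We prove Eq. (6) by a Hardy-type inequality. The use of a corrector to extract spatial decay from dissipation in the velocity variables follows the hypocoercivity method [18]. A related corrector method is used in Ref. [10].

### 1. Finitely many modes

Replace the wave-number integral by a Riemann sum over $k\in\epsilon\mathbb Z^d$, $0<|k|\le1/\epsilon$. The filtered field becomes $w=\sum_\alpha\xi_\alpha(t)e_\alpha(x)$. The $\xi_\alpha$ are independent unit-variance Ornstein–Uhlenbeck processes with rates $\gamma_\alpha=\gamma|k_\alpha|^s$. The $e_\alpha$ are the divergence-free fields

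$$
a\,\epsilon^{d/2}|\hat j(\eta k)|\,|k|^{-d/2-h}\,n\times\{\cos k\cdot x-1,\ \ \sin k\cdot x\},
$$

where $n$ runs over an orthonormal basis of $k^\perp$.

As $\epsilon\to0$ at fixed $\eta$, the covariances converge. By Kolmogorov's criterion, the fields and their gradients converge in law locally uniformly, and so do the trajectories. The event in Eq. (6) is open. By Fatou's lemma, it suffices to prove Eq. (6) for small $\epsilon$, with constants independent of $\epsilon$ and $\eta$.

Put $\ell(x)=(|x|^2+\eta^2)^{1/2}$ and fix $L\ge1$. Let $\psi\ge0$ be a smooth bump supported in $[1/2,1]$, and set

$$
\mathsf M(x)=\sum_\alpha\psi(|k_\alpha|\ell)\,e_\alpha\otimes e_\alpha .
$$

For $|x|\le2L$ and small $\epsilon$, comparison of the sums with integrals gives

$$
\sum_\alpha\frac{|e_\alpha|^2}{\gamma_\alpha}\le C|x|^2\ell^{-s},\qquad
\mathsf M\ge c|x|^2\ell^{-2s}\,\mathrm{Id},\qquad
\sum_{|k_\alpha|\ell\le1}\big(|e_\alpha|^2+|x|^2|\nabla e_\alpha|^2\big)\le C|x|^2\ell^{-2s}. \tag{A1}
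$$

The first bound uses $|\hat j(k)|\le C/(1+|k|)$. For the second, $|\hat j(\eta k)|\ge1/2$ and $1-\cos k\cdot x\ge c(k\cdot x)^2$ on the band. The angular average of $(k\cdot x)^2\mathsf P(k)$ is positive definite because $d\ge2$. The constants in Eq. (A1) do not depend on $L$.

Let $F(x)=\chi_1(x/L)\,x\,\ell^{-s}$, where $\chi_1$ is a smooth cutoff equal to $1$ on $B_1$ and supported in $B_2$. Then

$$
\nabla\cdot F\ge(d-s)\ell^{-s}1_{B_{2L}}-CL^{-s},\qquad|\nabla\cdot F|\le C\ell^{-s}.
$$

Define $\phi_\alpha=\psi(|k_\alpha|\ell)\,e_\alpha\cdot\mathsf M^{-1}F$ and $\Xi=\sum_\alpha\xi_\alpha\phi_\alpha$. By Eq. (A1),

$$
\sum_\alpha\phi_\alpha e_\alpha=F,\qquad\sum_\alpha\big(\phi_\alpha^2+|x|^2|\nabla\phi_\alpha|^2\big)\le C .
$$

Moreover, $\phi_\alpha$ vanishes unless $\gamma_\alpha$ is comparable to $\ell^{-s}$.

### 2. Hardy-type inequality

Now $m$ is Lebesgue measure in $x$ times the standard Gaussian measure in $\xi$. A density $f$ with respect to $m$ obeys

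$$
\partial_tf+w\cdot\nabla f=\sum_\alpha\gamma_\alpha(\partial_\alpha^2-\xi_\alpha\partial_\alpha)f,\qquad\partial_\alpha=\partial/\partial\xi_\alpha .
$$

Take $f_0\ge0$ smooth and compactly supported. Then $f$ is the average of $f_0$ over backward trajectories. It is smooth and decays rapidly in $x$, and its derivatives grow at most exponentially in $\xi$. This justifies the integrations by parts below. Put

$$
\Gamma=\sum_\alpha\gamma_\alpha(\partial_\alpha f)^2,\qquad\mathcal D=\int\Gamma\,dm,\qquad N=\int_{|x|<2L}\ell^{-s}f^2dm .
$$

With $\|\cdot\|$ the norm of $L^2(m)$, we have $\frac d{dt}\|f\|^2=-2\mathcal D$.

For any coefficient vector $v$, Gaussian integration by parts gives

$$
\langle(v\cdot\xi)^2f^2\rangle\le2|v|^2\langle f^2\rangle+4\langle(v\cdot\partial f)^2\rangle .
$$

Applied at each $x$, this yields

$$
\int\ell^{-s}\big(\Xi^2+|x|^2|\nabla\Xi|^2\big)f^2dm\le C(N+\mathcal D). \tag{A2}
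$$

We use the bounded corrector $\zeta=\kappa^{-1}\sin\kappa\Xi$, with $\kappa>0$ small. Its gradient is $O(1/|x|)$ at the origin, which is harmless because $w=O(|x|)$ there. Integrating by parts in $x$ and $\xi$, we find

$$
\begin{aligned}
\frac d{dt}\int\zeta f^2dm={}&\int f^2\,\nabla\cdot(F\cos\kappa\Xi)\,dm+2\sum_\alpha\int f\,\partial_\alpha f\;e_\alpha\cdot\nabla\zeta\,dm\\
&-2\int\zeta\,\Gamma\,dm-2\sum_\alpha\gamma_\alpha\int f\,\partial_\alpha f\;\partial_\alpha\zeta\,dm .
\end{aligned}
$$

In the first term we used $\nabla\cdot e_\alpha=0$, which gives $\sum_\alpha e_\alpha\cdot\nabla\partial_\alpha\zeta=\nabla\cdot(F\cos\kappa\Xi)$.

By Eq. (A2), the first term differs from $\int f^2\,\nabla\cdot F\,dm$ by at most $C\kappa^2(N+\mathcal D)$. By Eqs. (A1) and (A2), the second and fourth terms are at most $C\mathcal D^{1/2}(N+\mathcal D)^{1/2}$ in modulus. The third is at most $2\mathcal D/\kappa$ in modulus. Since $d-s>1$, fixing $\kappa$ small gives

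$$
\frac d{dt}\int\zeta f^2dm\ge\tfrac12N-C\mathcal D-CL^{-s}\|f\|^2 .
$$

Integration in time yields

$$
\int_0^TN\,dt\le C(1+TL^{-s})\|f_0\|^2. \tag{A3}
$$

### 3. Exponential decay

Let $f^\dagger$ be the density of pairs that have not yet left $B_2$. Then $f^\dagger\le f1_{B_2}$, and $\|f^\dagger\|$ is nonincreasing in time. Since $\ell\le3$ on $B_2$, Eq. (A3) gives

$$
T\|f^\dagger_T\|^2\le C(1+TL^{-s})\|f_0\|^2 .
$$

Choose $T=L^s$ so large that $\|f^\dagger_T\|\le\frac12\|f_0\|$. This extends by density to all nonnegative $f_0\in L^2(m)$. Iterating from $f_0=1_{B_2}$ and using $\int f^\dagger dm\le|B_2|^{1/2}\|f^\dagger\|$ proves Eq. (6). ∎
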